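\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\QSim}{\mathrm{QSim}}
\newcommand{\OVL}{\mathrm{Overlap}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\head}[1]{\medskip\noindent{\bf #1\ \ }}

\title{Optimal Classical Simulation of Entanglement-Assisted Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the classical simulation of two-party protocols that use prior entanglement. Alice and Bob share an arbitrary quantum state and compute a partial Boolean function by exchanging $c$ bits; we ask how many bits they may need once the state is replaced by shared randomness. The answer is known to be exponential in $c$, but the base of the exponential was open. We show that the answer is $\Theta(2^c)$, where the best previous lower bound was $\Omega(2^{c/2})$. For protocols that exchange $q$ qubits the answer is $\Theta(4^q)$. If the original protocol succeeds only with probability $1/2+\eps$, both answers are multiplied by $\Theta(1/\eps^2)$.

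The hard function asks whether a subspace held by Alice lies mostly inside a subspace held by Bob. With entanglement it is computed by a single message, while our lower bound allows any number of rounds. The main step is a bound on the communication needed to decide whether two random subspaces are independent or share a common part.
\end{abstract}

\section{Introduction}

We study how much classical communication is needed to replace prior entanglement. Alice holds an input $x$, Bob holds an input $y$, and they are promised that $(x,y)$ lies in the domain of a partial Boolean function $F$. In an {\em entanglement-assisted} protocol \cite{CB97} they start from a shared quantum state that does not depend on the inputs, and then exchange messages. The protocol has {\em bias} $\eps$ if Bob outputs $F(x,y)$ with probability at least $1/2+\eps$ on every valid input; the usual bounded-error setting is $\eps=1/6$. We write $R(F)$ for the bounded-error communication complexity of $F$ when the parties share only randomness.

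The main quantity we consider is
$$
\Sim(c,\eps)=\sup\{R(F)\ |\ F \text{ has an entanglement-assisted protocol with $c$ classical bits and bias } \eps\}.
$$
We define $\QSim(q,\eps)$ in the same way for entanglement-assisted protocols that exchange $q$ qubits. There is no restriction on the input length, the number of rounds, or the amount of entanglement.

Shi and Zhu \cite{SZ08} proved that these quantities are at most exponential in $c$ and $q$, and observed that an exponential dependence is necessary by the separation of Raz \cite{Raz99}. The rate of growth has remained open. For bounded error, the best bounds we are aware of place $\Sim$ between $2^{c/2}$ and $4^c$, and $\QSim$ between $2^q$ and $4^q$, up to constant factors (see Section~\ref{sec:related}). In this paper we determine both quantities up to a constant factor.

Our lower bound concerns the following geometric problem. Alice holds a $k$-dimensional subspace $V\subseteq\R^n$ and Bob holds an $\ell$-dimensional subspace $W\subseteq \R^n$. They want to estimate the {\em overlap}
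$$
\ov(V,W)=\tr(P_VP_W)/k,
$$
where $P_V$ and $P_W$ are the orthogonal projections. The overlap is $1$ if $V\subseteq W$, and it is typically close to $\ell/n$ if $V$ and $W$ are chosen independently at random.

\subsection{Motivation and Applications}

The function $\Sim$ describes the largest advantage that entanglement can give in a distributed decision problem. The question of simulating tasks that use both entanglement and communication already appears in Brassard's survey \cite{Bra01}. Questions about the largest possible quantum advantage have been answered in several neighboring models, including one-query algorithms \cite{AA18}, and one-way communication without entanglement for sampling and search problems \cite{Mon19,ADGG26}.

The overlap also has two interpretations that do not involve prior entanglement.
\begin{itemize}
\item It is the probability that the measurement $\{P_W,I-P_W\}$ accepts the mixed state $P_V/k$. Estimating it is thus a basic case of estimating an expectation value from classical descriptions of a state and an observable held at different sites.
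\item For $k\le \ell$ it is the average squared cosine of the principal angles between $V$ and $W$. It is thus a natural way to compare the principal subspaces of two data sets.
\end{itemize}
For both tasks, our results show that the standard random projection sketch is optimal on the instances we construct, even when interaction is allowed.

\subsection{Our Results}

All constants hidden by the asymptotic notation are absolute.

\head{The Cost of Classical Simulation.}
For all integers $c\ge 6$ and $q\ge 3$, and all $\eps\in(0,1/6]$, we show that
$$
\Sim(c,\eps)=\Theta(2^c/\eps^2)\qquad\text{and}\qquad \QSim(q,\eps)=\Theta(4^q/\eps^2)
$$
(Corollary~\ref{cor:main}). The upper bounds are a small sharpening of known simulations, and they hold even for simultaneous messages. Our contribution is the lower bound, which for bounded error is the square of the previous one.

\head{Subspace Overlap.}
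We give a version of the overlap problem, with inputs of length $\mathrm{poly}(2^c/\eps)$, that has an entanglement-assisted protocol with bias $\eps$ consisting of one $c$-bit message (Theorem~\ref{thm:quantum}). We then show that it requires $\Omega(2^c/\eps^2)$ bits without entanglement, in any number of rounds (Theorem~\ref{thm:lb}). Thus one message already realizes the largest advantage available to any entanglement-assisted protocol.

\head{Testing Independence of Subspaces.}
Suppose that $V$ and $W$ are spanned by $k$ and $\ell$ Gaussian vectors, and that either all these vectors are independent or $r$ of them are common to both parties. We show that the two transcript distributions of a $t$-bit protocol are at KL-divergence
$$
O\left((t+\log(k\ell))\cdot \frac{r^2}{k\ell}\right),
$$
provided that $r\le\frac78\min\{k,\ell\}$ and $r$ exceeds a fixed polynomial in $t+\log(k\ell)$ (Theorem~\ref{thm:test}). Apart from the logarithm, this is the bound that would hold if the parties only observed Gaussian samples with correlation $r/\sqrt{k\ell}$.

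\subsection{Related Work}
\label{sec:related}

The simulation of Shi and Zhu \cite{SZ08} writes the acceptance probability as an inner product, and estimates it with the protocol of Kremer, Nisan and Ron \cite{KNR99}. Their proof gives $O(2^{4q})$ bits. The bound $O(4^q)$ follows from the factorization norm method of Linial and Shraibman \cite{LS09}. For classical messages, Anselm, Kundu, Lalonde and Nayak \cite{AKLN26} recently gave a simulation with $O(4^c)$ bits. Section~\ref{sec:sim} follows the same approach and only bounds the lengths of the two vectors more carefully.

The previous lower bounds come from the vector-in-subspace problem, which corresponds to $k=1$. With entanglement it can be solved with $\log_2 n+O(1)$ bits by remote state preparation \cite{BDS01}. Raz \cite{Raz99} gave a classical protocol with $O(\sqrt n)$ bits, Klartag and Regev \cite{KR11} proved a lower bound of $\Omega(n^{1/3})$, and Wang \cite{Wang26} recently obtained a tight bound. Because of Raz's protocol, this problem cannot give more than $2^{c/2}$. We instead take $k$ to be large. The entanglement-assisted cost then drops to $\log_2(n/k)+O(1)$, and we show that the classical cost is $\Omega(n/k)$. The preparation of the states $P_V/k$ is well understood, and we refer the reader to Kundu and Lalonde \cite{KL26}. We only need the simplest protocol for it.

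Our information-theoretic argument builds on the work of Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS19}, who showed that detecting correlation $\rho$ between Gaussian or binary samples takes $\Omega(1/\rho^2)$ bits. This also recovers the Gap-Hamming lower bound of Chakrabarti and Regev \cite{CR12}. Their proof uses the symmetric strong data processing inequality of Liu, Cuff and Verd\'u \cite{LCV17}, and Lemmas~\ref{lem:identity} and~\ref{lem:blocks} below are the general steps of that method. The method does not apply directly here, since our parties hold some vectors exactly in common, and such a source has no contraction. We obtain the contraction from the fact that a party knows only the span of its vectors. For this we average one side of a rectangle over random frames, somewhat as \cite{KR11} average over random equators, and we analyze the average using the Gaussian H\"older inequality of Chen, Dafnis and Paouris \cite{CDP15}.

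\section{Preliminaries}

In this section we fix our conventions and state the results that we will quote. We write $\norm{\cdot}$ for the Euclidean norm of a vector and the operator norm of a matrix. A {\em Gaussian} vector or matrix has independent $N(0,1)$ entries, and $\gamma$ denotes its distribution. All sets and functions are Borel.

\head{Communication Complexity.}
A protocol with classical messages is a binary tree. At each internal node a designated party sends one bit, and at a leaf Bob produces the output. The cost is the depth of the tree. In a deterministic protocol, the inputs that lead to a transcript $\pi$ form a rectangle $A_\pi\times B_\pi$. We define $R(F)$ as the least cost of a public-coin protocol with error at most $1/3$ on every valid input. In an entanglement-assisted protocol each bit is the outcome of a local measurement. We may assume that the shared state is pure and contains all ancillas.

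\head{Information Theory.}
We write $D(\cdot\,\|\,\cdot)$ for KL-divergence and $I(\cdot\,;\cdot)$ for mutual information, both in nats. We use the chain rule, the data processing inequality, and Pinsker's inequality $D(P\|Q)\ge 2\,\mathrm{TV}(P,Q)^2$. We also use that the divergence from a product distribution is at least the sum of the divergences of the marginals. Let
$$
\Phi(u)=u\ln u-u+1\ \ge 0 \qquad (u\ge 0).
$$
We have $\Phi(u)\le (u-1)^2$ for all $u\ge0$. Since $\Phi''(u)=1/u$, we also have $(u-1)^2\le 30\,\Phi(u)$ for $u\le 15$.

\head{Tools and Previous Results.}
The first lemma is Theorem 1(i) of \cite{CDP15}, applied to indicator functions with equal exponents.

\begin{lemma}[\cite{CDP15}, Gaussian H\"older Inequality]
\label{lem:holder}
Let $(\xi_1,\ldots,\xi_s)$ have a centered joint normal distribution, where each $\xi_i$ is a Gaussian vector in $\R^d$. If the $sd\times sd$ covariance matrix has norm at most $\kappa$, then for every $E\subseteq\R^d$,
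$$\Pr[\xi_1\in E,\ldots,\xi_s\in E]\le\gamma(E)^{s/\kappa}.$$
\end{lemma}

\begin{lemma}[\cite{Ball97,Ver18}, Caps and Nets]
\label{lem:sphere}
If $w$ is uniform on the unit sphere of $\R^M$ and $\delta\in[0,1/2]$, then $\Pr[w_1>\delta]\le e^{-M\delta^2/2}$. Moreover, there is a set $\mathcal N$ of at most $9^j$ unit vectors in $\R^j$ such that $\norm{B}\le 2\max_{u,v\in\mathcal N}u^TBv$ for every $B\in\R^{j\times j}$.
\end{lemma}

\begin{lemma}[\cite{GW95}, Random Hyperplanes]
\label{lem:hyperplane}
Let $u,v$ be real unit vectors and let $g$ be a Gaussian vector. Then $\langle g,u\rangle$ and $\langle g,v\rangle$ have the same sign with probability $\frac12+\frac1\pi\arcsin\langle u,v\rangle$.
\end{lemma}

\section{Simulation with $O(2^c/\eps^2)$ Bits}
\label{sec:sim}

\head{The Idea.}
The acceptance probability is a sum over transcripts of a product of an operator of Alice and an operator of Bob. Each party's operators form a measurement if the other party is replaced by a source of random bits. This normalization turns the sum into an inner product of two vectors whose lengths have product at most $2^{c/2}$.

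\head{Algorithm.}
Fix a protocol with cost $c$ and shared state $\Psi$. For a leaf $z$, let $a(z)$ and $b(z)$ be the numbers of bits sent by Alice and Bob on the path to $z$. Let $K_z(x)$ be the product of Alice's measurement operators along this path, and let $\mathsf A_z(x)=K_z(x)^\dagger K_z(x)$. Define $\mathsf B_z(y)$ in the same way for Bob, and let $\mathsf B^1_z(y)\preceq \mathsf B_z(y)$ be its part on which Bob outputs $1$. Set
$$
u_x=\bigoplus_z 2^{-b(z)/2}\,(\mathsf A_z(x)\otimes I)\Psi,\qquad
v_y=\bigoplus_z 2^{(b(z)-c)/2}\,(I\otimes \mathsf B^1_z(y))\Psi .
$$
We regard these as real vectors by separating real and imaginary parts. The simulation is given in Algorithm~\ref{alg:sim}.

\begin{algorithm}[ht]
\caption{Classical Simulation}
\label{alg:sim}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{Alice has $x$ and Bob has $y$, where $(x,y)$ is in the domain of $F$}
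\Output{$F(x,y)$}
\BlankLine
Alice forms $u=(u_x,\sqrt{1-\norm{u_x}^2},0)$ and Bob forms $v=(v_y,0,\sqrt{1-\norm{v_y}^2})$\;
They draw $T=\lceil 10\cdot 2^c/\eps^2\rceil$ Gaussian vectors $g_1,\ldots,g_T$ from the shared randomness\;
Alice sends the signs of the $\langle g_i,u\rangle$, and Bob sends the signs of the $\langle g_i,v\rangle$\;
Output $1$ if the signs agree for more than a $\frac12+\frac1\pi\arcsin(2^{-c/2-1})$ fraction of the indices, and $0$ otherwise.
\end{algorithm}

\begin{theorem}
\label{thm:sim}
If $F$ has an entanglement-assisted protocol with $c$ classical bits and bias $\eps$, then Algorithm~\ref{alg:sim} computes $F$ with error at most $1/3$ using simultaneous messages of $O(2^c/\eps^2)$ bits.
\end{theorem}

\head{Correctness.}
The acceptance probability is $p=\sum_z\langle\Psi,(\mathsf A_z\otimes \mathsf B^1_z)\Psi\rangle$, and so $\langle u_x,v_y\rangle=2^{-c/2}p$. Running each party against uniformly random incoming bits shows that
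$$
\sum_z2^{-b(z)}\mathsf A_z=I\qquad\text{and}\qquad\sum_z2^{-a(z)}\mathsf B_z=I .
$$
All the operators lie between $0$ and $I$, so $\mathsf A_z^2\preceq \mathsf A_z$ and $(\mathsf B_z^1)^2\preceq \mathsf B_z$. Since $b(z)-c\le -a(z)$, we get $\norm{u_x}\le1$ and $\norm{v_y}\le 1$. Hence $u$ and $v$ are unit vectors with $\langle u,v\rangle=2^{-c/2}p$.

The derivative of $\arcsin$ is at least $1$. By Lemma~\ref{lem:hyperplane}, the probability that a pair of signs agrees is thus on the correct side of the threshold by at least $\eps2^{-c/2}/\pi$. By Hoeffding's inequality the error is at most $e^{-20/\pi^2}<1/3$.

\head{Complexity.}
Each party sends $T$ bits, and neither message depends on the other.

\section{Subspace Overlap}

We now define the hard function. Fix integers $c\ge6$ and $m\ge1$, and let $\eps=1/(6m)$. Set
\begin{equation}
\label{eq:param}
L=2^{c-2},\quad K=Lm^2,\quad r=7\cdot2^{12}K^6,\quad k=\frac{8m}{7}\,r,\quad n=Lk,\quad \ell=\frac n{16}.
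\end{equation}
These are integers, with $L\ge16$, $k\le\ell$, and $K=2^c/(144\eps^2)$.

To make the inputs finite, we measure the distance between subspaces by $\norm{P_V-P_{V'}}$. Let $\mathcal V$ and $\mathcal W$ be maximal $(\eps/60)$-separated sets of subspaces of $\R^n$ of dimensions $k$ and $\ell$, respectively. By the usual volume bound each has at most $(180/\eps)^{n^2}$ elements, so an element can be described with $\mathrm{poly}(2^c/\eps)$ bits. For $V\in\mathcal V$ and $W\in\mathcal W$ define
$$
\OVL(V,W)=\begin{cases}1&\text{if } \ov(V,W)\ge \frac1{16}+4.4\eps,\\[2pt] 0&\text{if } \ov(V,W)\le\frac1{16}+0.1\eps.\end{cases}
$$

\subsection{An Upper Bound with Entanglement}

\head{The Idea and Algorithm.}
If Alice measures her half of a maximally entangled state with the projection $P_V$, then with probability $1/L$ she leaves Bob with the state $P_V/k$. She repeats this on several copies and tells Bob which one to use, as in \cite{BDS01}. Set
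$$
\sigma=1-(1-1/L)^{4L-1},\qquad \theta=\sigma\cdot\left(\tfrac1{16}+2.25\eps\right),\qquad w=\frac1{2(1-\theta)} .
$$
We have $\sigma\ge1-e^{-3}\ge0.95$ and $\theta\le 1/2$, so $w\in[1/2,1]$. The protocol is given in Algorithm~\ref{alg:quantum}.

\begin{algorithm}[ht]
\caption{Computing $\OVL$ with Entanglement}
\label{alg:quantum}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{Alice has $V\in\mathcal V$ and Bob has $W\in\mathcal W$. They share $4L-1$ copies of $n^{-1/2}\sum_{i=1}^n e_i\otimes e_i$}
\Output{$\OVL(V,W)$, with bias $\eps$}
\BlankLine
Alice measures her half of every copy with $\{P_V,I-P_V\}$\;
Alice sends the first index $j$ with outcome $P_V$, or $j=0$ if there is none\;
If $j\neq0$, Bob measures his half of copy $j$ with $\{P_W,I-P_W\}$\;
If he obtains the outcome $P_W$, Bob outputs $1$. In all other cases he outputs $0$ with probability $w$, and $1$ with probability $1-w$.
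\end{algorithm}

\begin{theorem}
\label{thm:quantum}
Algorithm~\ref{alg:quantum} computes $\OVL$ with bias $\eps$ using one message of $c$ classical bits.
\end{theorem}

\head{Correctness.}
Each of Alice's measurements gives the outcome $P_V$ with probability $k/n=1/L$. Since $P_V$ is real, Bob's half is then in the state $P_V/k$. Thus $j\ne0$ with probability $\sigma$, and Bob obtains the outcome $P_W$ with probability $\sigma\cdot\ov(V,W)$. He outputs $1$ with probability
$$
1-w\,(1-\sigma\cdot\ov(V,W))=\frac12+w\sigma\left(\ov(V,W)-\frac1{16}-2.25\eps\right).
$$
The expression in the last parentheses is at least $2.15\eps$ on $1$-inputs and at most $-2.15\eps$ on $0$-inputs. The claim follows since $2.15\,w\sigma>1$.

\head{Complexity.}
The message takes one of $4L=2^c$ values.

\subsection{A Lower Bound without Entanglement}

\begin{theorem}
\label{thm:lb}
Every public-coin protocol that computes $\OVL$ with error at most $1/3$ needs $\Omega(2^c/\eps^2)$ bits of communication, regardless of the number of rounds.
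\end{theorem}

The proof is by a reduction from a testing problem, which we state for general parameters.

\medskip
\noindent{\em The Independence Problem.}
Alice holds the column span $V$ of an $n\times k$ Gaussian matrix, and Bob holds the column span $W$ of an $n\times\ell$ Gaussian matrix, where $n\ge\max\{k,\ell\}$. They want to distinguish two input distributions.
\begin{enumerate}
\item[$\mu_0$:] The two matrices are independent.
\item[$\mu_1$:] The two matrices have $r$ columns in common, and the $k+\ell-r$ distinct columns are independent.
\end{enumerate}
We will prove the following in Section~\ref{sec:test}.

\begin{theorem}
\label{thm:test}
Consider a deterministic protocol with at most $2^t$ transcripts, and let $P_0$ and $P_1$ be its transcript distributions under $\mu_0$ and $\mu_1$. Let $\tau$ be a positive integer such that
$$
\tau\ge4(t+\ln(k\ell))\qquad\text{and}\qquad 2^{14}\tau^6\le r\le\tfrac78\min\{k,\ell\}.
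$$
Then $D(P_1\|P_0)\le 3\cdot10^4\cdot\tau r^2/(k\ell)$.
\end{theorem}

\noindent{\em Input Reduction.}
We use the parameters in (\ref{eq:param}). Given $(V,W)$, Alice replaces $V$ by a nearest element $V^*\in\mathcal V$ and Bob replaces $W$ by a nearest element $W^*\in\mathcal W$, breaking ties in a fixed order. This needs no communication.

\begin{lemma}
\label{lem:reduction}
For $i\in\{0,1\}$, if $(V,W)\sim\mu_i$ then $\OVL(V^*,W^*)=i$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
By maximality, each subspace moves by at most $\eps/60$. The matrix $P_V-P_{V^*}$ has rank at most $2k$, so replacing $V$ changes the overlap by at most $2\eps/60$. Replacing $W$ changes it by at most $\eps/60$. The total change is at most $0.05\eps$.

Under $\mu_1$, let $U$ be the span of the common columns. We have orthogonal decompositions $V=U\oplus V'$ and $W=U\oplus W'$. Given $U$, the spaces $V'$ and $W'$ are independent uniformly random subspaces of $U^\perp$. Let $\lambda=r/k=21\eps/4$, and let $v$ be a uniformly random unit vector in $V'$. Then
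$$
\ov(V,W)=\lambda+(1-\lambda)\cdot\E\left[\norm{P_{W'}v}^2\ \middle|\ U,V',W'\right].
$$
The variable $\norm{P_{W'}v}^2$ has the Beta distribution with parameters $(\ell-r)/2$ and $(n-\ell)/2$. Its mean is $(\ell-r)/(n-r)$ and its variance is at most $1/(2(n-r))\le1/n$. A conditional expectation has no larger variance, so $\ov(V,W)$ has variance at most $1/n$. Since $r/n=\lambda/L\le\lambda/16$,
$$
\E[\ov(V,W)]\ \ge\ \lambda+\frac{(1-\lambda)^2}{16}\ \ge\ \frac1{16}+\frac{7\lambda}{8}\ >\ \frac1{16}+4.5\eps .
$$
Under $\mu_0$, the same computation with $U=\{0\}$ gives mean $1/16$ and variance at most $1/n$.

In both cases Chebyshev's inequality shows that the overlap is within $0.05\eps$ of its mean, except with probability $400/(n\eps^2)$. This is less than $0.01$ because $n\ge 2^{34}m^2$. The lemma follows by adding the rounding error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
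Take a protocol for $\OVL$ with cost $t_0$, and run it on $(V^*,W^*)$. By Lemma~\ref{lem:reduction} it accepts with probability at least $0.66$ under $\mu_1$ and at most $0.34$ under $\mu_0$. In particular $t_0\ge1$, since $W$ has the same distribution in both cases.

Fix the randomness so that the two probabilities still differ by at least $0.32$, and append the output to the transcript. We obtain a deterministic protocol with at most $2^{t_0+1}$ transcripts, and by Pinsker's inequality $D(P_1\|P_0)>0.2$.

By (\ref{eq:param}) we have $k\ell/r^2=4K/49$ and $k\ell=2^{26}K^{13}$. Let $\tau=\lceil4(t_0+1+\ln(k\ell))\rceil$. If $\tau\le K$, then Theorem~\ref{thm:test} applies and gives $0.2<4\cdot10^5\cdot\tau/K$. So in every case $\tau\ge K/(2\cdot10^6)$. Since $\tau=4t_0+O(\log K)$ and $t_0\ge1$, we conclude that $t_0=\Omega(K)=\Omega(2^c/\eps^2)$.
\end{proof}

\begin{corollary}
\label{cor:main}
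For all integers $c\ge6$ and $q\ge3$, and all $\eps\in(0,1/6]$, we have $\Sim(c,\eps)=\Theta(2^c/\eps^2)$ and $\QSim(q,\eps)=\Theta(4^q/\eps^2)$.
\end{corollary}

\begin{proof}
The upper bound on $\Sim$ is Theorem~\ref{thm:sim}. For the lower bound, apply Theorems~\ref{thm:quantum} and~\ref{thm:lb} with $m=\lfloor1/(6\eps)\rfloor$, and note that $1/(6m)\in[\eps,2\eps]$.

By teleportation \cite{BBC93}, $q$ qubits can be replaced by $2q$ classical bits, so $\QSim(q,\eps)\le\Sim(2q,\eps)$. By superdense coding \cite{BW92}, the message of Algorithm~\ref{alg:quantum} with $c=2q$ can be sent with $q$ qubits. This gives the matching lower bound.
\end{proof}

\section{Testing Independence of Subspaces}
\label{sec:test}

In this section we prove Theorem~\ref{thm:test}. The parameters $n,k,\ell,r,t,\tau$ are now arbitrary subject to its hypotheses.

\head{The Idea.}
We hide each common column in a block of about $k/r$ columns of Alice and a block of about $\ell/r$ columns of Bob. A chain rule argument reduces the problem to a single pair of blocks. A typical transcript changes the distribution of one of Bob's columns by $O(\tau/\ell)$ in divergence. Alice does not know which column of her block is the common one, and averaging over this choice reduces the effect by a further factor of $k/r$. Summing over the $r$ pairs of blocks gives $O(\tau r^2/(k\ell))$.

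The averaging step fails if a transcript can single out a particular column. Indeed, if the parties knew their sets of columns and $r=k/2\le\ell/2$, then min-wise hashing would solve the problem with $O(\log(2\ell/k))$ bits. We therefore first show that a function of the span cannot single out columns.

\subsection{Invariant Functions}

Call $G:\R^{n\times M}\to[0,1]$ {\em invariant} if $G(XO)=G(X)$ for every $M\times M$ orthogonal matrix $O$. Let $X$ be Gaussian, and suppose that $\alpha=\E[G(X)]>0$. For $j\le M$ define $h_j:\R^{n\times j}\to[0,1/\alpha]$ by
$$
h_j(x)=\frac1\alpha\cdot\E[G(X)\ |\ \text{the first $j$ columns of $X$ are } x].
$$
If $\nu$ is the distribution with density $G/\alpha$ with respect to $\gamma$, then $h_j$ is the density of the first $j$ columns under $\nu$. Invariance implies that any other $j$ columns have the same density.

\begin{lemma}
\label{lem:bounded}
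If $G$ is invariant, $\alpha\ge e^{-\tau}$, and $M\ge640\,\tau^4(j+\tau^2)$, then $\gamma(\{h_j>15\})\le e^{-4\tau}$.
\end{lemma}

\begin{proof}
Let $E=\{h_j>15\}$ and $\eta=\gamma(E)$, and suppose that $\eta>e^{-4\tau}$. Let $\Theta\in\R^{M\times j}$ consist of the first $j$ columns of a uniformly random orthogonal matrix. Define
$$
H(X)=\Pr_\Theta[X\Theta\in E].
$$
Both $\gamma$ and $G$ are invariant, so $\E_\nu[H]$ is the probability under $\nu$ that the first $j$ columns lie in $E$. By Jensen's inequality and $G/\alpha\le e^\tau$,
\begin{equation}
\label{eq:moment}
15\eta\ \le\ \E_\nu[H]\ \le\ \left(\E_\nu[H^\tau]\right)^{1/\tau}\ \le\ e\cdot\left(\E_\gamma[H^\tau]\right)^{1/\tau}.
\end{equation}

Let $\Theta_1,\ldots,\Theta_\tau$ be independent copies of $\Theta$, and let $X$ be Gaussian. Then
$$
\E_\gamma[H^\tau]=\Pr[X\Theta_1\in E,\ldots,X\Theta_\tau\in E].
$$
We split this probability according to the following event.
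\begin{enumerate}
\item[$\mathcal E$:] For all $i\ne i'$ we have $\norm{\Theta_i^T\Theta_{i'}}\le1/(4\tau^2)$.
\end{enumerate}
For fixed unit vectors $u,v\in\R^j$, the vectors $\Theta_iu$ and $\Theta_{i'}v$ are independent and uniform on the unit sphere of $\R^M$. By Lemma~\ref{lem:sphere} with $\delta=1/(8\tau^2)$ and a union bound,
$$
\Pr[\mathcal E\text{ fails}]\ \le\ \tau^2\cdot81^j\cdot e^{-M/(128\tau^4)}\ \le\ \tau^2\cdot 81^j\cdot e^{-5j-5\tau^2}\ \le\ e^{-4\tau^2}\ \le\ \eta^\tau .
$$

Now fix $\Theta_1,\ldots,\Theta_\tau$ satisfying $\mathcal E$. Each $X\Theta_i$ is an $n\times j$ Gaussian matrix. Their joint covariance is $I_n\otimes\Gamma$, where $\Gamma$ is the block matrix with blocks $\Theta_i^T\Theta_{i'}$. The diagonal blocks are identities, and each block row has $\tau-1$ other blocks of norm at most $1/(4\tau^2)$. Hence $\norm\Gamma\le\kappa$, where $\kappa=1+1/(4\tau)$. By Lemma~\ref{lem:holder}, the probability that all the $X\Theta_i$ lie in $E$ is at most $\eta^{\tau/\kappa}$. Since $1-1/\kappa\le1/(4\tau)$ and $\eta>e^{-4\tau}$, we have $\eta^{1/\kappa}\le e\eta$.

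Combining the two cases gives $\E_\gamma[H^\tau]\le(e\eta)^\tau+\eta^\tau\le(2e\eta)^\tau$. By (\ref{eq:moment}) we get $15\le2e^2$, which is false.
\end{proof}

\begin{lemma}
\label{lem:column}
If $G$ is invariant, $\alpha\ge e^{-\tau}$, and $M\ge640\,\tau^4(1+\tau^2)$, then $\E_\gamma[(h_1-1)^2]\le30\tau/M+e^{-2\tau}$.
\end{lemma}

\begin{proof}
We have $D(\nu\|\gamma)\le\ln(1/\alpha)\le\tau$. The $M$ columns are independent under $\gamma$, and each has density $h_1$ under $\nu$. The divergence of one column, which equals $\E_\gamma[\Phi(h_1)]$, is therefore at most $\tau/M$.

Where $h_1\le15$ we use $(h_1-1)^2\le30\,\Phi(h_1)$. The remaining set has measure at most $e^{-4\tau}$ by Lemma~\ref{lem:bounded}, and on it $(h_1-1)^2\le e^{2\tau}$.
\end{proof}

\subsection{Reduction to a Single Block}

The two lemmas in this subsection follow \cite{LCV17,HLPS19}. We include proofs because we need them for inputs whose mutual information is infinite.

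Let $(X,Y)$ be a pair of random variables. A {\em rectangular channel} is a finite family of functions $f_\pi,g_\pi$ with values in $[0,1]$ such that
\begin{equation}
\label{eq:channel}
\sum_\pi f_\pi(x)g_\pi(y)=1\qquad\text{for all $x$ and all $y$.}
\end{equation}
Its output $\Pi$ equals $\pi$ with probability $f_\pi(X)g_\pi(Y)$. Write
$$
\alpha_\pi=\E[f_\pi(X)],\quad\beta_\pi=\E[g_\pi(Y)],\quad\hat f_\pi(y)=\E[f_\pi(X)\,|\,Y=y],\quad\hat g_\pi(x)=\E[g_\pi(Y)\,|\,X=x].
$$
Let $P$ be the distribution of $\Pi$. If $X$ and $Y$ were independent with the same marginals, the output would have the distribution $\bar P(\pi)=\alpha_\pi\beta_\pi$. Define
$$
S=I(\Pi;X)-I(\Pi;X\,|\,Y),\qquad\Delta_A=\E\left[\ln\frac{\hat g_\Pi(X)}{\beta_\Pi}\right],\qquad\Delta_B=\E\left[\ln\frac{\hat f_\Pi(Y)}{\alpha_\Pi}\right].
$$
These quantities are finite because $\Pi$ takes finitely many values.

\begin{lemma}
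\label{lem:identity}
For every rectangular channel, $D(P\|\bar P)\le S\le\Delta_A+\Delta_B$.
\end{lemma}

\begin{proof}
The probabilities of $\pi$ given $X$, given $Y$, and given both are $f_\pi\hat g_\pi$, $\hat f_\pi g_\pi$ and $f_\pi g_\pi$, respectively. Hence
$$
S=\E\left[\ln\frac{\hat f_\Pi(Y)\,\hat g_\Pi(X)}{P(\Pi)}\right]=\Delta_A+\Delta_B-D(P\|\bar P).
$$
This gives the second inequality. Next, $\Delta_A$ is the divergence between the distribution of $(\Pi,X)$ and its distribution for independent inputs. By data processing $\Delta_A\ge D(P\|\bar P)$, and the same holds for $\Delta_B$. This gives the first inequality.
\end{proof}

\begin{lemma}
\label{lem:blocks}
Let $X=(X_1,\ldots,X_r)$ and $Y=(Y_1,\ldots,Y_r)$, where the pairs $(X_i,Y_i)$ are independent. Let $Z_i=(X_{<i},Y_{>i})$. Then
$$
S\le\sum_{i=1}^r\big(I(\Pi;X_i\,|\,Z_i)-I(\Pi;X_i\,|\,Z_i,Y_i)\big).
$$
Moreover, given $Z_i=z$, the output $\Pi$ is obtained from $(X_i,Y_i)$ by the rectangular channel
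$$
f^{i,z}_\pi(x)=\E[f_\pi(X)\,|\,Z_i=z,X_i=x],\qquad g^{i,z}_\pi(y)=\E[g_\pi(Y)\,|\,Z_i=z,Y_i=y].
$$
\end{lemma}

\begin{proof}
By the chain rule, $S=\sum_i\big(I(\Pi;X_i\,|\,X_{<i})-I(\Pi;X_i\,|\,X_{<i},Y)\big)$. The pair $(X_i,Y_i)$ is independent of $(Z_i,Y_{<i})$, and so
\begin{align*}
I(\Pi;X_i\,|\,X_{<i})&\le I(\Pi,Y_{>i};X_i\,|\,X_{<i})=I(\Pi;X_i\,|\,Z_i),\\
I(\Pi;X_i\,|\,X_{<i},Y)&=I(\Pi,Y_{<i};X_i\,|\,Z_i,Y_i)\ge I(\Pi;X_i\,|\,Z_i,Y_i).
\end{align*}
This proves the inequality. Given $Z_i$, the three variables $X_{>i}$, $Y_{<i}$ and $(X_i,Y_i)$ are independent. Averaging $f_\pi(X)g_\pi(Y)$ over the first two gives $f_\pi^{i,z}(X_i)g_\pi^{i,z}(Y_i)$. The same averaging applied to (\ref{eq:channel}) shows that these functions form a rectangular channel.
\end{proof}

\subsection{The Bound for a Single Block}

We now define the blocks. Set
$$
p_A=\max\{1,\lfloor k/(2r)\rfloor\},\qquad M_A=p_A+(k-rp_A),
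$$
and define $p_B$ and $M_B$ in the same way from $\ell$. Since $r\le\frac78\min\{k,\ell\}$, we have $rp_A\le 7k/8$ and $rp_B\le7\ell/8$. Consequently
\begin{equation}
\label{eq:sizes}
p_A\ge\frac k{4r},\qquad M_A\ge\frac k8\ge\frac{rp_A}8,\qquad p_B\ge\frac \ell{4r},\qquad M_B\ge\frac\ell8\ge\frac{rp_B}8 .
\end{equation}
A {\em block pair} consists of an $n\times p_A$ Gaussian matrix and an $n\times p_B$ Gaussian matrix, in which a uniformly random column of the first equals a uniformly random column of the second. The two positions are chosen independently, and all distinct columns are independent.

\begin{lemma}
\label{lem:single}
Consider a rectangular channel with at most $2^t$ outputs on a block pair $(X,Y)$. Suppose that each $f_\pi$ is obtained from an invariant function on $\R^{n\times M_A}$ by averaging over Gaussian values of the last $M_A-p_A$ columns. Suppose that the same holds for each $g_\pi$, with $M_B$ and $p_B$. Then $\Delta_A$ and $\Delta_B$ are both at most $15000\,\tau r/(k\ell)$.
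\end{lemma}

\begin{proof}
By symmetry it suffices to bound $\Delta_A$. Outputs with $\alpha_\pi\beta_\pi=0$ contribute nothing to any of the sums below, and we omit them. Averaging (\ref{eq:channel}) over $y$ in two ways gives $\sum_\pi f_\pi(X)\hat g_\pi(X)=1=\sum_\pi f_\pi(X)\beta_\pi$. Therefore
$$
\Delta_A=\sum_\pi\E\left[f_\pi\,\hat g_\pi\ln\frac{\hat g_\pi}{\beta_\pi}\right]=\sum_\pi T_\pi,\qquad\text{where}\quad T_\pi=\beta_\pi\,\E\left[f_\pi\cdot\Phi\left(\frac{\hat g_\pi}{\beta_\pi}\right)\right].
$$
Here $f_\pi$ and $\hat g_\pi$ are evaluated at $X$. We analyze two cases, and drop the subscript $\pi$.

\medskip
\noindent{\em Case 1: $\alpha\beta<e^{-\tau}$.}
For $u\le1/\beta$ we have $\Phi(u)\le u\ln(1/\beta)+1$. By Cauchy--Schwarz, $\E[f\hat g]=\E[f(X)g(Y)]\le\sqrt{\alpha\beta}$. Using $\ln u\le4u^{1/4}$ we get
$$
T\ \le\ \sqrt{\alpha\beta}\,\ln\frac1{\alpha\beta}+\alpha\beta\ \le\ 5(\alpha\beta)^{1/4}\ \le\ 5e^{-\tau/4}.
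$$
These outputs contribute at most $5\cdot2^te^{-\tau/4}\le5/(k\ell)$ in total.

\medskip
\noindent{\em Case 2: $\alpha\beta\ge e^{-\tau}$.}
Now both $\alpha$ and $\beta$ are at least $e^{-\tau}$. By (\ref{eq:sizes}) and $r\ge2^{14}\tau^6$,
$$
M_A\ \ge\ 2^{11}\tau^6p_A\ \ge\ 640\,\tau^4(p_A+\tau^2),
$$
and likewise for $M_B$. So Lemma~\ref{lem:bounded} applies to Alice's invariant function with $j=p_A$, and Lemma~\ref{lem:column} applies to Bob's.

By Lemma~\ref{lem:bounded}, $f/\alpha\le15$ outside a set of measure $e^{-4\tau}$. We always have $f/\alpha\le e^\tau$ and $(\hat g/\beta-1)^2\le e^{2\tau}$. Using $\Phi(u)\le(u-1)^2$,
\begin{equation}
\label{eq:heavy}
T\ \le\ \alpha\beta\cdot\E\left[\frac f\alpha\left(\frac{\hat g}\beta-1\right)^2\right]\ \le\ \alpha\beta\left(15\,\E\left[\left(\frac{\hat g}\beta-1\right)^2\right]+e^{-\tau}\right).
\end{equation}

Let $h_1$ be the one-column density of Bob's invariant function, and let $x_1,\ldots,x_{p_A}$ be the columns of $X$. Given $X$, the matrix $Y$ contains a uniformly random one of these columns, and its other columns are fresh. Hence
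$$
\frac{\hat g(X)}\beta-1=\frac1{p_A}\sum_{i=1}^{p_A}(h_1(x_i)-1).
$$
The summands are independent and have mean zero. By Lemma~\ref{lem:column},
$$
\E\left[\left(\frac{\hat g}\beta-1\right)^2\right]\le\frac1{p_A}\left(\frac{30\tau}{M_B}+e^{-2\tau}\right).
$$
We substitute this into (\ref{eq:heavy}) and use $\sum_\pi\alpha_\pi\beta_\pi=1$. The outputs in this case contribute at most $450\tau/(p_AM_B)+16e^{-\tau}$.

\medskip
By (\ref{eq:sizes}) we have $p_AM_B\ge k\ell/(32r)$, and by the choice of $\tau$ we have $e^{-\tau}\le1/(k\ell)$. Adding the two cases,
$$
\Delta_A\ \le\ \frac{14400\,\tau r+21}{k\ell}\ \le\ \frac{15000\,\tau r}{k\ell}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Draw independent block pairs $(X_1,Y_1),\ldots,(X_r,Y_r)$. Draw further independent Gaussian matrices $X_0$ and $Y_0$ with $k-rp_A$ and $\ell-rp_B$ columns. Let $V$ be the column span of $(X_1,\ldots,X_r,X_0)$, and let $W$ be the column span of $(Y_1,\ldots,Y_r,Y_0)$. If a matrix does not have full column rank, which has probability zero, we give its owner a fixed subspace. The span does not depend on the order of the columns, so $(V,W)\sim\mu_1$.

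Let $X=(X_1,\ldots,X_r)$ and $Y=(Y_1,\ldots,Y_r)$. For a transcript $\pi$ with rectangle $A_\pi\times B_\pi$, set
$$
f_\pi(X)=\Pr_{X_0}[V\in A_\pi],\qquad g_\pi(Y)=\Pr_{Y_0}[W\in B_\pi].
$$
This is a rectangular channel with $P=P_1$ and $\bar P=P_0$.

Fix $i$ and a value $z$ of $Z_i$, and consider the channel $f^{i,z}_\pi,g_\pi^{i,z}$ of Lemma~\ref{lem:blocks}. The function $f_\pi^{i,z}$ is the average over $X_0$ of
$$
G(x,x_0)=\Pr[V\in A_\pi\ |\ Z_i=z,\ X_i=x,\ X_0=x_0].
$$
The probability here is over $X_{>i}$, whose conditional distribution does not depend on $(x,x_0)$. Multiplying the $n\times M_A$ matrix $(x,x_0)$ on the right by an orthogonal matrix does not change $V$. Thus $G$ is invariant. The same argument applies to $g_\pi^{i,z}$, so this channel satisfies the hypotheses of Lemma~\ref{lem:single}.

We apply the second inequality of Lemma~\ref{lem:identity} to this channel, bound its right-hand side by Lemma~\ref{lem:single}, and average over $z$. This gives
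$$
I(\Pi;X_i\,|\,Z_i)-I(\Pi;X_i\,|\,Z_i,Y_i)\le\frac{30000\,\tau r}{k\ell}.
$$
Summing over $i$ with Lemma~\ref{lem:blocks}, and using the first inequality of Lemma~\ref{lem:identity} for the whole channel, we obtain $D(P_1\|P_0)\le S\le30000\,\tau r^2/(k\ell)$.
\end{proof}

\section{Concluding Remarks}

We have determined, up to a constant factor, the worst-case cost of replacing prior entanglement by classical communication for partial Boolean functions. In particular, the bounded-error entanglement-assisted complexity of $F$ is always at least $\log_2R(F)-O(1)$ bits, or $\frac12\log_2R(F)-O(1)$ qubits, and both inequalities are attained up to the additive constant.

We list a few questions that our results do not settle.
\begin{itemize}
\item We did not optimize the dimension. For bounded error our instance has $n=O(2^{7c})$. Alice can apply Raz's protocol to a random unit vector in $V$, so $n=\Omega(4^c)$ is necessary for a lower bound of $\Omega(2^c)$. We do not know whether this dimension suffices.
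\item Algorithm~\ref{alg:quantum} uses far more entanglement than communication. It therefore does not determine the cost of simulating interactive $q$-qubit protocols that have no prior entanglement.
\item Our hard function has a promise. We do not know whether a total function can achieve the bound $\Omega(2^c)$.
\end{itemize}

\end{document}
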